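\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[theorem]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Optimal Steering Rates for Ensembles on Semi-simple Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An ensemble is a continuum of control systems driven by one bounded input. Its {\em steering time} is the time needed to bring every member within $\eps$ of a prescribed target. We determine the exponent of this time for analytic nonholonomic ensembles on a simple, noncomplex real Lie group, with any number $d$ of parameters. Under a necessary nondegeneracy condition, every analytic target is reached in time $\log(1/\eps)$, up to a power of $\log\log(1/\eps)$, and the factor $\log(1/\eps)$ cannot be improved. For targets of class $C^r$, the worst-case time is $\eps^{-d/r+o(1)}$ if the group is compact and $\eps^{-1/r+o(1)}$ if it is not. The analytic rate also holds for ensembles built on distinguished sets of any semi-simple real Lie algebra.
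\end{abstract}

\section{Introduction and Main Result}

Let $G$ be a connected semi-simple real matrix group with Lie algebra $\g$, and let $\Sigma=[-1,1]^d$ with $d\ge1$. Real analytic maps $X_1,\ldots,X_m:\Sigma\to\g$ define the ensemble
\begin{equation}\label{eq:sys}
\dot g_\sigma(t)=\sum_{i=1}^m u_i(t)X_i(\sigma)\,g_\sigma(t),\qquad g_\sigma(0)=I,\qquad \sum_{i=1}^m|u_i(t)|\le1 .
\end{equation}
The input $u$ is measurable and does not depend on $\sigma\in\Sigma$. Our result involves two notions.

\begin{definition}
For a target $f:\Sigma\to G$, the {\bf steering time} $T_f(\eps)$ is the infimum of all $T$ for which some input achieves $\|g_\sigma(T)-f(\sigma)\|\le\eps$ for every $\sigma\in\Sigma$. It is infinite if there is no such $T$.
\end{definition}

\begin{definition}\label{def:nondeg}
The ensemble is {\bf nondegenerate} if the following hold at every $\sigma\in\Sigma$:
\begin{enumerate}
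\item[(a)] The elements $X_1(\sigma),\ldots,X_m(\sigma)$ generate $\g$.
\item[(b)] For $\tau\neq\sigma$, no automorphism of $\g$ sends every $X_i(\sigma)$ to $X_i(\tau)$.
\item[(c)] For $0\ne v\in\R^d$, no $Z\in\g$ satisfies $\partial_vX_i(\sigma)=[Z,X_i(\sigma)]$ for every $i$.
\end{enumerate}
\end{definition}

For example, two generators of $\mathfrak{su}(2)$ whose lengths and mutual angle are three unknown parameters form a nondegenerate ensemble. A constant target then asks for a rotation that is insensitive to all three. A simple $\g$ is called {\em noncomplex} if $\g_\C$ is simple. The main result is as follows:

\begin{theorem}\label{thm:main}
Let $\g$ be simple and noncomplex.
\begin{enumerate}
\item If the ensemble is nondegenerate, then there is a constant $\kappa$ such that every analytic target $f$ satisfies
\begin{equation}\label{eq:rate}
T_f(\eps)=O\Big(\log\tfrac1\eps\,\big(\log\log\tfrac1\eps\big)^{\kappa}\Big)\qquad\mbox{as }\eps\to0 .
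\end{equation}
\item For every ensemble, there are an analytic target $f$ and $c>0$ such that $T_f(\eps)\ge c\log(1/\eps)$ for all small $\eps$.
\item If the ensemble is degenerate, then there are an analytic target $f$ and $c>0$ such that $T_f(\eps)\ge c\,\eps^{-1/2}$ for all small $\eps$.
\end{enumerate}
\end{theorem}

Thus the optimal power of $\log(1/\eps)$ is one, whatever the group and the number of parameters. We do not know whether the power of $\log\log(1/\eps)$ can be removed.

\subsection{Ensembles built on distinguished sets}

Li and Khaneja~\cite{LK} related ensemble control to polynomial approximation by Lie brackets; see also~\cite{BCR,ABS,ZL}. Chen~\cite{Chen} proved controllability of ensembles whose control fields have the form $\rho_s(\sigma)X$, with $X$ in a {\em distinguished set}. This is a finite spanning set that reproduces itself, up to scalars, under the bracket. Chen and Gharesifard~\cite{CG} constructed such a set in every semi-simple real Lie algebra. Their theorem guarantees that the following statement is never vacuous, although only the spanning property enters its proof.

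\begin{theorem}\label{thm:dist}
Let $\g$ be any semi-simple real Lie algebra and $S$ be a distinguished set of $\g$. Let $(\rho_1,\ldots,\rho_p):\Sigma\to\R^p$ be an analytic injective immersion with $\rho_1$ nowhere zero. Then~\eqref{eq:rate} holds for every analytic target of the ensemble with control fields $\rho_sX$, for $1\le s\le p$ and $X\in S$.
\end{theorem}

The closest earlier rates come from the theory of composite pulses. For $SU(2)$ with one amplitude parameter, Brown, Harrow and Chuang~\cite{BHC} compensated errors to order $n$ with sequences of length polynomial in $n$. Low, Yoder and Chuang~\cite{LYC} reached the logarithmic rate by factoring polynomials in one variable. That method meets obstructions in several variables~\cite{RC}, where constructions that compose one-variable protocols lose powers of the logarithm~\cite{RCC}. To our knowledge, the exponent one was not known for general ensembles with several parameters. Note that we measure elapsed time, which is the total pulse area, and not the number of pulses.

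Our proof is a Newton iteration with loss of analyticity in the sense of Moser~\cite{Moser}. As in the Solovay--Kitaev algorithm~\cite{DN}, each step appends a correction to what has been built. The saving comes from the way the correction is made. Its error term is split into a few frequency bands. Each band is moved to frequency zero by one long motion, and is then synthesized by many extremely short ones.

\begin{remark}
Suppose that an analytic drift $X_0(\sigma)$ is added and the inputs are unbounded, with a fixed final time $T$. One can let the drift act alone, and then run an input for the target $fe^{-TX_0}$ at high speed. Hence the right-hand side of~\eqref{eq:rate} bounds $\int_0^T\sum_i|u_i|\,dt$. Bounded inputs in the presence of a drift are not treated here.
\end{remark}

\subsection{Preliminary results from approximation theory}

A {\em neighborhood} is a bounded, connected, open set $\Omega\subset\C^d$ that contains $\Sigma$, is stable under conjugation, and on which the $X_i$ extend to bounded holomorphic maps. We write $\|\cdot\|_\Omega$ for the supremum of the operator norm over $\Omega$, and $|\xi|$ for the $\ell^1$-norm of $\xi\in\R^d$. A holomorphic map into $\g_\C$ is {\em real} if it commutes with conjugation. The letters $C,c$ denote positive constants. They may depend on the ensemble and on the neighborhoods under discussion, and may change between occurrences.

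A {\em word} is a map $W=e^{t_1X_{i_1}}\cdots e^{t_nX_{i_n}}$ with $t_j\in\R$. Its {\em length} is $\sum_j|t_j|$. It is the endpoint of~\eqref{eq:sys} at a time equal to its length, and $W^{-1}$ is a word of the same length. Any endpoint $U$ at time $T$ is holomorphic on $\Omega$, with
\begin{equation}\label{eq:growth}
\|U^{\pm1}\|_\Omega\le e^{CT}.
\end{equation}

We use the inequalities of Markov and Jackson~\cite{Timan}, along with two classical facts:

\begin{lemma}\label{lem:classical}
\begin{enumerate}
\item Every neighborhood $\Omega$ contains a neighborhood $\Omega'$ with the following property. There are linear maps $\mathcal T_n$, from bounded holomorphic functions on $\Omega$ to polynomials of degree at most $n$ in each variable, such that $\|F-\mathcal T_nF\|_{\Omega'}\le Ce^{-cn}\|F\|_\Omega$.
\item Let $K\subset\R^p$ be compact and $V\supset K$ be open in $\C^p$. There are an open set $V'\supset K$ and a constant $C$ with the following property. If $F$ is holomorphic on $V$, $|F|\le1$ and $k\ge1$, then $F$ is within $e^{-k}$ on $V'$ of a polynomial of degree at most $Ck$ whose coefficients have $\ell^1$-norm at most $e^{Ck}$.
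\end{enumerate}
\end{lemma}

\begin{proof}
For item~1, truncate the Chebyshev series on a product of Bernstein ellipses. Item~2 is the Oka--Weil theorem with its usual rate; see~\cite[Sec.~2.7]{Hor}. Indeed, $K$ is polynomially convex, so $K\subset\{|q_j|<1\ \forall j\}\subset V$ for some polynomial map $q$ whose components include multiples of the coordinates. By the Oka--Cartan extension theorem, $F=\tilde F\circ q$ with $\tilde F$ holomorphic on the unit polydisc. By the open mapping theorem, $\tilde F$ can be chosen bounded by $C$ on a slightly smaller polydisc. Now truncate its Taylor series.
\end{proof}

Put $R(a,\rho):=\{\sigma\in\C^d\mid |\re\sigma_j|\le a,\ |\im\sigma_j|\le\rho\ \ \forall j\}$. The next lemma represents a function on such a box by real frequencies.

\begin{lemma}\label{lem:fourier}
Let $1\le a<a+b\le2$ and $0<\rho'<\rho\le b/(4d)$. Put $\Delta:=\rho-\rho'$ and let $k\ge\log(1/\Delta)$. Let $z$ be a $\g_\C$-valued map, holomorphic near $R(a+b,\rho)$ and bounded by~$1$ on it. Then there is a $\g_\C$-valued measure $\nu$ on $\{\xi\in\R^d\mid|\xi|\le Ck/\Delta\}$ such that
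$$
\Big\|z-\int e^{\ii\xi\cdot\sigma}d\nu(\xi)\Big\|_{R(a,\rho')}\le e^{-k}
\qquad\mbox{and}\qquad
\int e^{\rho'|\xi|}\,d|\nu|(\xi)\le e^{Ck}.
$$
The constant $C$ does not depend on $a,b,\rho,\rho',k$ or $z$.
\end{lemma}

The proof is in Appendix~A.

\subsection{Steering times for targets of finite smoothness}

For an integer $r\ge1$, let $T_r(\eps)$ be the supremum of $T_{e^z}(\eps)$ over all $z:\Sigma\to\g$ with $\|z\|_{C^r}\le1$. In contrast to the analytic case, its exponent depends on the real form.

\begin{theorem}\label{thm:smooth}
Let $\g$ be simple and noncomplex, and let the ensemble be nondegenerate. Then, as $\eps\to0$, the following hold:
\begin{enumerate}
\item If $\g$ is noncompact, then $c\,\eps^{-1/r}\le T_r(\eps)\le C\eps^{-1/r}(\log\frac1\eps)^{\kappa}$.
\item If $\g$ is compact, then $T_r(\eps)=\eps^{-d/r+o(1)}$.
\end{enumerate}
\end{theorem}

Table~\ref{tab} collects the rates.

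\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
Targets & $\g$ compact & $\g$ noncompact\\
\hline\hline
analytic & $(\log\frac1\eps)^{1+o(1)}$ & $(\log\frac1\eps)^{1+o(1)}$\\
\hline
$C^r$ & $\eps^{-d/r+o(1)}$ & $\eps^{-1/r+o(1)}$\\
\hline
\end{tabular}
\caption{Worst-case steering times of nondegenerate ensembles with $d$ parameters, for $\g$ simple and noncomplex.}
\label{tab}
\end{table}

\section{Scalar Charts, Short Words, and Long Words}

\subsection{Scalar charts}

Let $\mathcal A$ be the real associative algebra generated by the maps $\ad X_i:\Sigma\to\End\g$.

\begin{definition}
The ensemble has a {\bf scalar chart} if the $X_i(\sigma)$ generate $\g$ for every $\sigma$, and there is an injective immersion $\phi=(\phi_1,\ldots,\phi_p):\Sigma\to\R^p$ with $\phi_j\,\id\in\mathcal A$ for all $j$.
\end{definition}

\begin{proposition}\label{prop:chart}
The following ensembles have a scalar chart:
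\begin{enumerate}
\item Nondegenerate ensembles with $\g$ simple and noncomplex.
\item The ensembles of Theorem~\ref{thm:dist}.
\end{enumerate}
\end{proposition}

\begin{proof}
For item~1, the adjoint representation is absolutely irreducible. By~(a) and Burnside's theorem, evaluation at any $\sigma$ maps $\mathcal A$ onto the simple algebra $\End\g$.

For $\tau\ne\sigma$, the image of $a\mapsto(a(\sigma),a(\tau))$ is therefore either $\End\g\times\End\g$ or the graph of an automorphism. Such an automorphism sends $\ad X_i(\sigma)$ to $\ad X_i(\tau)$, so it restricts to an automorphism of $\ad\g$. This is excluded by~(b).

For $v\neq0$, the set $\{\partial_va(\sigma)\mid a\in\mathcal A,\ a(\sigma)=0\}$ is an ideal of $\End\g$. If it were zero, then $a(\sigma)\mapsto\partial_va(\sigma)$ would be a derivation of $\End\g$ sending $\ad X_i(\sigma)$ to $\ad\partial_vX_i(\sigma)$. It would restrict to a derivation of $\ad\g$, which is inner. This is excluded by~(c), so the ideal is $\End\g$.

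By Formanek~\cite{For} and Razmyslov~\cite{Raz}, there is a multilinear noncommutative polynomial $\pi$ whose values on $\End\g$ are scalar and not all zero. Choose $b_1,\ldots,b_l$ with $\pi(b_1,\ldots,b_l)=\id$. For $a_j\in\mathcal A$, write $\pi(a_1,\ldots,a_l)=\phi\,\id$. Take $a_j(\sigma)=b_j$ for $j\ge2$.
\begin{itemize}
\item If $a_1(\sigma)=b_1$ and $a_1(\tau)=0$, then $\phi(\sigma)=1$ and $\phi(\tau)=0$.
\item If $a_1(\sigma)=0$ and $\partial_va_1(\sigma)=b_1$, then $\partial_v\phi(\sigma)=1$.
\end{itemize}
By compactness, finitely many such functions form an immersion. They separate nearby points, and finitely many more separate the remaining pairs.

For item~2, the Casimir operator of the Killing form acts on $\g$ as $\id$. Since $S$ spans $\g$, it is a linear combination of products $\ad X\ad Y$ with $X,Y\in S$. Hence $\rho_1\rho_s\,\id\in\mathcal A$. As $\rho_1$ has constant sign, the functions $\phi_s=\rho_1\rho_s$ form an injective immersion. Finally, the elements $\rho_1(\sigma)X$ span $\g$.
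\end{proof}

\subsection{Short words}

In the rest of this section, $\g$ is any semi-simple algebra and the ensemble has a scalar chart. The next result synthesizes a map from arbitrarily short words, at the price of large coefficients.

\begin{proposition}\label{prop:short}
Every neighborhood $\Omega$ contains a neighborhood $\Omega'$ with the following property. Let $k\ge1$ and $0<h\le k$, and let $z:\Omega\to\g_\C$ be holomorphic with $\|z\|_\Omega\le1$. Then there are words $U_1,\ldots,U_J$ of length at most $h$, indices $i_j$, and numbers $c_j\in\C$ such that
$$
\Big\|z-\sum_{j=1}^Jc_j\Ad(U_j)X_{i_j}\Big\|_{\Omega'}\le e^{-k},
$$
$$
\sum_{j=1}^J|c_j|\le(Ck/h)^{Ck},\qquad J\le\big(Ck\log(Ck/h)\big)^d .
$$
If $z$ is real, then the $c_j$ can be taken real.
\end{proposition}

The proof is in Appendix~B. A first consequence is controllability in polynomial time, on a complex neighborhood.

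\begin{corollary}\label{cor:poly}
Let $\Omega,\Omega'$ be as above and fix $B_0>0$. If $z$ is real, $\|z\|_\Omega\le B_0$ and $0<\theta\le1/2$, then there is a word $W$ of length at most $\theta^{-C}$ with $\|W-e^z\|_{\Omega'}\le\theta$.
\end{corollary}

\begin{proof}
Apply Prop.~\ref{prop:short} to $z/B_0$ with $h=k=\log(1/\theta)+C$. We obtain $Z=\sum_jv_j$, with $v_j=c_j\Ad(U_j)X_{i_j}$ and $c_j$ real, such that $\|e^Z-e^z\|_{\Omega'}\le\theta/2$. By~\eqref{eq:growth}, $\sum_j\|v_j\|_{\Omega'}\le A:=e^{Ck}$. For $n\ge A^2$,
$$
\prod_je^{v_j/n}=\prod_jU_je^{c_jX_{i_j}/n}U_j^{-1}=I+Z/n+O(A^2/n^2).
$$
As $Z$ is bounded, the $n$th power of this word is $e^Z+O(A^2/n)$. Take $n=\lceil CA^2/\theta\rceil$. The length is at most $2nJk+\sum_j|c_j|\le\theta^{-C}$.
\end{proof}

\subsection{Long words}

The next result shows that a fixed number of long words can imitate multiplication by a plane wave. The identity in it is exact.

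\begin{proposition}\label{prop:long}
There are a neighborhood $\Omega_1$ and an integer $q$ with the following property. Let $1\le k\le M$ and let $\xi\in\R^d$ with $|\xi|\le M$. Then there are words $P_1,\ldots,P_q$ of length at most $M(2M/k)^C$ and holomorphic maps $Q_l:\Omega_1\to\End\g_\C$ such that, at every $\sigma\in\Omega_1$,
$$
\sum_{l=1}^q\Ad(P_l)Q_l=e^{\ii\xi\cdot\sigma}\,\id,\qquad
\|Q_l\|\le e^{Ck},\qquad
\|\Ad(P_l)\|\le e^{|\im\xi\cdot\sigma|+Ck}.
$$
\end{proposition}

\begin{proof}
In each simple ideal of $\g$, choose a nonzero element $H$ of a maximal compact subalgebra. Scale it so that $\ad H$ has spectral radius~$1$. Then $\ad H$ is diagonalizable, its spectrum lies in $\ii[-1,1]$, and $\pm\ii$ are eigenvalues. The $\ii$-eigenspaces of all the $G$-conjugates of the elements $\pm H$ span a conjugation-stable ideal, which must be $\g_\C$. Choose finitely many of these conjugates, $H_1,\ldots,H_q$, whose $\ii$-eigenspaces span $\g_\C$. Let $\Pi_l^0$ be the corresponding spectral projections. There are constant operators $S_l$ with $\sum_l\Pi_l^0S_l=\id$.

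Let $c_0>0$ be a small constant. Put $n:=\lceil M/c_0\rceil$ and $\theta:=c_0k/M$, so that $\theta n\le2k$. Define
$$
\lambda(\sigma):=1+\xi\cdot\sigma/n,\qquad w_l^0:=e^{\lambda H_l}.
$$
The maps $\lambda H_l$ are real and uniformly bounded on any fixed neighborhood. Corollary~\ref{cor:poly} gives a fixed neighborhood $\Omega_1$ and words $w_l$ of length at most $\theta^{-C}$ such that $\Ad(w_l)^{\pm1}=\Ad(w_l^0)^{\pm1}+O(\theta)$ on $\Omega_1$. Put $P_l:=w_l^n$. Its length is as required.

In a Hermitian norm for which $\ad H_l$ is skew-adjoint, $\Ad(w_l^0)$ has norm $e^{|\im\xi\cdot\sigma|/n}$. Hence $\Ad(w_l)$ has norm at most $(1+C\theta)e^{|\im\xi\cdot\sigma|/n}$. Taking $n$th powers gives the bound on $\Ad(P_l)$.

Fix a small circle about $e^{\ii}$ that separates it from the other eigenvalues of $\Ad(e^{H_l})$. For $c_0$ small, the Riesz projection of $\Ad(w_l^0)$ for this circle is $\Pi_l^0$ throughout $\Omega_1$. The Riesz projection $\Pi_l$ of $\Ad(w_l)$ is then holomorphic on $\Omega_1$ and equals $\Pi_l^0+O(\theta)$. The operator
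$$
E_l:=e^{\ii\lambda}\Ad(w_l)^{-1}\Pi_l-\Pi_l
$$
is $O(\theta)$, because the same expression vanishes for $w_l^0$. It commutes with $\Pi_l$, so
$$
\big\|e^{\ii\xi\cdot\sigma}\Ad(P_l)^{-1}\Pi_l\big\|=\big\|(\id+E_l)^n\Pi_l\big\|\le e^{Ck}.
$$
Finally, $\sum_j\Pi_jS_j=\id+O(\theta)$ has a bounded inverse. The operators
$$
Q_l:=e^{\ii\xi\cdot\sigma}\Ad(P_l)^{-1}\Pi_lS_l\Big(\sum_j\Pi_jS_j\Big)^{-1}
$$
have the stated properties.
\end{proof}

\section{Estimation of Steering Times}

The upper bounds of Theorems~\ref{thm:main} and~\ref{thm:dist} are proved in Sections~\ref{ss:step} and~\ref{ss:iter}, where $\g$ is semi-simple and a scalar chart is assumed. Items~2 and~3 of Theorem~\ref{thm:main} are proved in Section~\ref{ss:lower}, and Theorem~\ref{thm:smooth} in Sections~\ref{ss:noncompact} and~\ref{ss:compact}.

\subsection{One correction}\label{ss:step}

For large $L$, put
$$
D_L:=R(1+L^{-1},L^{-5}),\qquad L':=L+L^{-2}.
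$$
The boxes $D_L$ decrease to $\Sigma$.

\begin{proposition}\label{prop:step}
There are constants $\kappa_0,L_0$ such that the following holds for $L\ge L_0$. Let $g$ be a matrix-valued map, holomorphic near $D_L$, with values in $G$ at real points. If $\|g-I\|_{D_L}\le\exp(-e^L)$, then there is a word $W$ of length at most $e^LL^{\kappa_0}$ with
$$
\|W^{-1}g-I\|_{D_{L'}}\le\exp(-e^{L'}).
$$
\end{proposition}

\begin{proof}
Put $N:=e^L$, $k:=3N/L^2$ and $\rho':=(L')^{-5}$. For large $L$, we have $e^{L'}\le N+2N/L^2$. A connected semi-simple matrix group is closed, so $z:=\log g$ lies in $\g$ at real points. Thus $z$ is a real holomorphic map into $\g_\C$, and $\|z\|_{D_L}\le2e^{-N}$.

\vspace{.1cm}
{\em Step 1: Frequency bands.}
Between $D_L$ and $D_{L'}$, the real gap is $b\ge L^{-4}/2$ and the imaginary gap is $\Delta\ge L^{-8}$. Lemma~\ref{lem:fourier} therefore applies for large $L$. It gives a measure $\nu$ on $\{|\xi|\le M\}$, where $M:=CkL^8$, such that
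\begin{equation}\label{eq:nu}
\Big\|z-\int e^{\ii\xi\cdot\sigma}d\nu\Big\|_{D_{L'}}\le2e^{-N-k},\qquad
\int e^{\rho'|\xi|}d|\nu|\le e^{Ck-N}.
\end{equation}
Partition $\{|\xi|\le M\}$ into at most $CL^{8d}$ Borel sets $B$ of diameter at most $k$, and pick $\xi_B\in B$. The entire maps $z_B:=\int_Be^{\ii(\xi-\xi_B)\cdot\sigma}d\nu$ satisfy $\|z_B\|_{\Omega_1}\le e^{Ck}|\nu|(B)$.

\vspace{.1cm}
{\em Step 2: Long words.}
Apply Prop.~\ref{prop:long} to each $\xi_B$, obtaining $P_{B,l}$ and $Q_{B,l}$. Put $y_{B,l}:=Q_{B,l}z_B$. Then
\begin{equation}\label{eq:exact}
\sum_{B,l}\Ad(P_{B,l})\,y_{B,l}=\int e^{\ii\xi\cdot\sigma}d\nu .
\end{equation}
On $D_{L'}$, the norm of $\Ad(P_{B,l})$ is at most $p_B:=e^{\rho'|\xi_B|+Ck}$. This growth is paid for by the weight in~\eqref{eq:nu}: for a constant $C_1$,
\begin{equation}\label{eq:weights}
\sum_{B,l}p_B\,\|y_{B,l}\|_{\Omega_1}\le e^{C_1k-N}.
\end{equation}

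\vspace{.1cm}
{\em Step 3: Short words.}
Apply Prop.~\ref{prop:short} on $\Omega_1$ to each nonzero $y_{B,l}$, divided by its norm. Use the accuracy parameter $k':=(C_1+1)k$ and the length $h:=N^{-d}$. For large $L$, the resulting neighborhood contains $D_L$. Since $\log(Ck'/h)\le CL$, each approximation has at most $(CN/L)^d\le N^d$ terms. Its coefficients have $\ell^1$-norm at most $e^{CN/L}\|y_{B,l}\|_{\Omega_1}$.

Substituting these approximations into~\eqref{eq:exact} gives a sum
$$
Z=\sum_{B,l,j}v_{B,l,j},\qquad v_{B,l,j}=c_{B,l,j}\Ad(P_{B,l}U_{B,l,j})X_{i(B,l,j)}.
$$
By~\eqref{eq:nu} and~\eqref{eq:weights}, for large $L$,
\begin{equation}\label{eq:Z}
\|Z-z\|_{D_{L'}}\le3e^{-N-k},\qquad
\sum_{B,l,j}\|v_{B,l,j}\|_{D_{L'}}\le e^{-N+CN/L}\le e^{-3N/4}.
\end{equation}
Likewise, $\sum|c_{B,l,j}|\le1$. The map $z$ and the maps $\Ad(PU)X_i$ are real, and $D_{L'}$ is stable under conjugation. We may thus replace each coefficient by its real part and retain~\eqref{eq:Z}.

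\vspace{.1cm}
{\em Step 4: The correction.}
Define
$$
W:=\prod_{B,l}P_{B,l}\Big(\prod_jU_{B,l,j}\,e^{c_{B,l,j}X_{i(B,l,j)}}\,U_{B,l,j}^{-1}\Big)P_{B,l}^{-1}=\prod_{B,l,j}e^{v_{B,l,j}} .
$$
On $D_{L'}$, we have $W=I+Z+O(e^{-3N/2})$ by~\eqref{eq:Z}, and $g=I+z+O(e^{-2N})$. Hence
$$
\|W^{-1}g-I\|_{D_{L'}}\le Ce^{-N-k}\le\exp(-e^{L'}).
$$
There are at most $CL^{8d}$ pairs $(B,l)$. Each contributes a length of at most $2M(2M/k)^C+2N^dh+1$. Since $M/k=CL^8$ and $k\le N$, the length of $W$ is at most $NL^{\kappa_0}$.
\end{proof}

\subsection{The iteration}\label{ss:iter}

We prove the upper bound in a uniform version, which will be needed again later.

\begin{theorem}\label{thm:uniform}
Suppose that the ensemble has a scalar chart, and put $\kappa:=\kappa_0+2$. For each neighborhood $\Omega$, there is a constant $C$ with the following property. If $z$ is real, $\|z\|_\Omega\le1$ and $\eps<1/100$, then $e^z$ is within $\eps$ on $\Sigma$ of a word of length at most $C\log\frac1\eps\,(\log\log\frac1\eps)^\kappa$.
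\end{theorem}

\begin{proof}
Choose $L_1\ge L_0$ with $D_{L_1}$ inside the neighborhood $\Omega'$ of Corollary~\ref{cor:poly}. That corollary gives a word $W_0$, of length bounded independently of $z$, such that $g_1:=W_0^{-1}e^z$ satisfies the hypothesis of Prop.~\ref{prop:step} with $L=L_1$.

Put $L_{s+1}:=L_s'$. Repeated use of the proposition gives words $W_s$ and maps $g_{s+1}=W_s^{-1}g_s$ with $\|g_s-I\|_\Sigma\le\exp(-e^{L_s})$. Then $W_0\cdots W_{s-1}=e^zg_s^{-1}$ is within $C\exp(-e^{L_s})$ of $e^z$ on $\Sigma$. Since $L_{j+1}-L_j\ge L_s^{-2}$ for $j<s$, its length is at most
$$
C+\sum_{1\le j<s}e^{L_j}L_j^{\kappa_0}\le C+L_s^{\kappa_0+2}\int_0^{L_s}e^t\,dt\le C+e^{L_s}L_s^{\kappa}.
$$
The sequence $L_s$ tends to infinity with increments at most~$1$. Stop at the first $s$ for which $e^{L_s}\ge\log(C/\eps)$.
\end{proof}

Let $f:\Sigma\to G$ be analytic. Subdivide the homotopy $f(t\sigma)$, $0\le t\le1$, and a path from $I$ to $f(0)$. This writes $f$ as a finite product of maps $e^z$, with $z$ real and $\|z\|_\Omega\le1$ on some neighborhood $\Omega$. Item~1 of Theorem~\ref{thm:main} and Theorem~\ref{thm:dist} now follow from Prop.~\ref{prop:chart} and Theorem~\ref{thm:uniform}.

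\subsection{Lower bounds for analytic targets}\label{ss:lower}

Fix $0\ne X\in\g$ and a neighborhood $\Omega$. Let $U$ denote an endpoint at time $T$ with $\|U-f\|_\Sigma\le\eps$.

\paragraph{Item 2 of Theorem~\ref{thm:main}.}
Take $f=\exp\big(X/(\sigma_1^2+\eta^2)\big)$ with $\eta>0$ small. Restrict to the complex line $\sigma_2=\cdots=\sigma_d=0$. The map $f$ has a nonremovable singularity at $\ii\eta$, where $U$ is holomorphic. On a small circle about that point, $\sup\|U-f\|$ is therefore bounded below independently of $U$.

Apply the two-constants theorem in a neighborhood of $[-1,1]$ that contains this circle, with smaller discs about $\pm\ii\eta$ removed. By~\eqref{eq:growth}, it gives $\|U-f\|\le C\eps^ce^{CT}$ on the circle. Hence $T\ge c\log(1/\eps)$ for small $\eps$.

\paragraph{Item 3 of Theorem~\ref{thm:main}.}
If (a) fails at $\sigma$, then $U(\sigma)$ stays in a proper connected subgroup. This subgroup is not dense, since otherwise its Lie algebra would be a proper nonzero ideal. Thus some constant target has infinite steering time for small $\eps$.

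If (b) fails, then $\Ad U(\tau)$ and $\Ad U(\sigma)$ are conjugate by a fixed automorphism. A target with $f(\sigma)=I$ and $\Ad f(\tau)\ne\id$ has infinite steering time for small $\eps$.

Suppose that (c) fails at $\sigma_0$ for $v$ and $Z$. Differentiating~\eqref{eq:sys} gives $\partial_vU(\sigma_0)=[Z,U(\sigma_0)]$. Take $f=\exp\big((v\cdot(\sigma-\sigma_0))X\big)$. Then $\partial_vU(\sigma_0)=O(\eps)$, whereas $\partial_vf(\sigma_0)\ne0$. By~\eqref{eq:growth} and Lemma~\ref{lem:classical}, the map $U-f$ is within $\eps$, on a fixed neighborhood, of a polynomial of degree $n\le C(T+\log\frac1\eps)$. The inequalities of Markov and Cauchy give $\|\partial_v(U-f)\|_\Sigma\le Cn^2\eps$. Hence $T\ge c\,\eps^{-1/2}$ for small $\eps$. This finishes the proof of Theorem~\ref{thm:main}.

\subsection{Targets of class $C^r$: Noncompact groups}\label{ss:noncompact}

\paragraph{Lower bound.}
Let $z=c\,n^{-r}\cos(n\sigma_1)X$ with $c$ small, and let $\ell$ be a linear functional on matrices with $\ell(X)=1$. The function $\ell(e^z-I)$ alternates in sign at about $2n/\pi$ points of $[-1,1]$, with modulus at least $cn^{-r}/2$. Take $n$ to be a sufficiently small multiple of $\eps^{-1/r}$.

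If an endpoint at time $T$ is within $\eps$ of $e^z$, then~\eqref{eq:growth} and Lemma~\ref{lem:classical} give a real polynomial in $\sigma_1$ of degree at most $C(T+\log\frac1\eps)$ with the same sign changes. Hence $T_r(\eps)\ge c\,\eps^{-1/r}$.

\paragraph{Upper bound.}
Since $\g$ is noncompact, some $H\ne0$ has $\ad H$ diagonalizable over $\R$. Let $\mu>0$ be its largest eigenvalue. As $\g$ is simple, it has a basis $Y_1^0,\ldots,Y_D^0$ consisting of $\mu$-eigenvectors for conjugates $H_1,\ldots,H_D$ of $H$.

By Corollary~\ref{cor:poly}, fix words $w_j$ very close to $e^{H_j}$ on a neighborhood $\Omega$. Let $\Pi_j$ be the Riesz projection of $\Ad(w_j)$ for a small circle about $e^\mu$, and put $Y_j:=\Pi_jY_j^0$. These maps are real and form a basis of $\g$ at each point of $\Sigma$. As in the proof of Prop.~\ref{prop:long}, we have $\Ad(w_j)^{-1}\Pi_j=(e^{-\mu}\,\id+E_j)\Pi_j$, with $E_j$ small and commuting with $\Pi_j$. Hence
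\begin{equation}\label{eq:contract}
\|\Ad(w_j)^{-s}Y_j\|_\Omega\le Ce^{-cs}\qquad\mbox{for all integers }s\ge0 .
\end{equation}

Let $\|z\|_{C^r}\le1$. By the inverse function theorem, $e^z$ is a fixed power of a product $\prod_je^{F_jY_j}$ with $\|F_j\|_{C^r}\le C$. By Jackson's theorem, $F_j$ is within $c\eps$ on $\Sigma$ of a real polynomial $p_j$ of degree $n=\lceil C\eps^{-1/r}\rceil$. This polynomial is bounded by $e^{Cn}$ on $\Omega$. By~\eqref{eq:contract}, for $s=\lceil Cn\rceil$, the map $y_j:=p_j\Ad(w_j)^{-s}Y_j$ satisfies $\|y_j\|_\Omega\le1$. Moreover,
$$
e^{p_jY_j}=w_j^s\,e^{y_j}\,w_j^{-s}.
$$
By~\eqref{eq:growth}, it is enough to approximate $e^{y_j}$ within $\eps e^{-Cs}$. Theorem~\ref{thm:uniform} does so with length $O(n(\log n)^\kappa)$, and $w_j^{\pm s}$ has length $O(n)$. This proves item~1 of Theorem~\ref{thm:smooth}.

\subsection{Targets of class $C^r$: Compact groups}\label{ss:compact}

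We use a norm for which $G$ consists of orthogonal matrices. Errors on $\Sigma$ then add under multiplication.

\paragraph{Lower bound.}
We compare metric entropies, following Kolmogorov and Tikhomirov~\cite{KT}. By~\eqref{eq:growth} and Lemma~\ref{lem:classical}, the endpoints at times at most~$1$ have a $\delta$-net on $\Sigma$ with at most $\exp(C\log^{d+1}(1/\delta))$ elements. For an integer $T\ge1$, split a trajectory into $T$ pieces and take $\delta=\eps/T$. The endpoints at times at most $T$ then have an $\eps$-net with at most $\exp(CT\log^{d+1}(T/\eps))$ elements.

Sums of disjoint bumps of width $C\eps^{1/r}$ give $\exp(c\,\eps^{-d/r})$ targets $e^z$, with $\|z\|_{C^r}\le1$, at mutual distances exceeding $4\eps$. If all of them are reached within $\eps$ by time $T$, then $T\log^{d+1}(T/\eps)\ge c\,\eps^{-d/r}$. Hence $T_r(\eps)\ge\eps^{-d/r+o(1)}$.

\paragraph{Upper bound.}
We use the following result, which is proved in Appendix~C.

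\begin{proposition}\label{prop:trig}
Let $\g$ be compact and simple, and suppose that the ensemble has a scalar chart. For all $A,\eta>0$, there is a constant $C$ with the following property. Let $F$ be a real trigonometric polynomial of degree at most $n$ in each variable with $|F|\le1$ on $\R^d$, and let $X\in\g$ with $\|X\|\le1$. Then $e^{FX}$ is within $n^{-A}$ on $\Sigma$ of a word of length at most $Cn^{d+\eta}$.
\end{proposition}

Let $Y_j$ be a constant basis of $\g$. As before, $e^z$ is a fixed power of $\prod_je^{F_jY_j}$ with $\|F_j\|_{C^r}\le C$. Extend each $F_j$ to a $2\pi$-periodic $C^r$ function. By Jackson's theorem, it is within $c\eps$ of a bounded trigonometric polynomial of degree $n=\lceil C\eps^{-1/r}\rceil$. Prop.~\ref{prop:trig}, with $A=r+1$, gives $T_r(\eps)=O(\eps^{-(d+\eta)/r})$ for every $\eta>0$. This proves item~2 of Theorem~\ref{thm:smooth}.

\begin{thebibliography}{99}

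\bibitem{ABS} A. Agrachev, Yu. Baryshnikov, and A. Sarychev, \emph{Ensemble controllability by Lie algebraic methods}, ESAIM Control Optim. Calc. Var. \textbf{22} (2016).

\bibitem{BCR} K. Beauchard, J.-M. Coron, and P. Rouchon, \emph{Controllability issues for continuous-spectrum systems and ensemble controllability of Bloch equations}, Comm. Math. Phys. \textbf{296} (2010).

\bibitem{BHC} K. R. Brown, A. W. Harrow, and I. L. Chuang, \emph{Arbitrarily accurate composite pulse sequences}, Phys. Rev. A \textbf{70} (2004).

\bibitem{Chen} X. Chen, \emph{Structure theory for ensemble controllability, observability, and duality}, Math. Control Signals Systems \textbf{31} (2019).

\bibitem{CG} X. Chen and B. Gharesifard, \emph{Distinguished sets of semi-simple Lie algebras}, arXiv preprint, 2017.

\bibitem{CW} A. M. Childs and N. Wiebe, \emph{Product formulas for exponentials of commutators}, J. Math. Phys. \textbf{54} (2013).

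\bibitem{DN} C. M. Dawson and M. A. Nielsen, \emph{The Solovay--Kitaev algorithm}, Quantum Inf. Comput. \textbf{6} (2006).

\bibitem{For} E. Formanek, \emph{Central polynomials for matrix rings}, J. Algebra \textbf{23} (1972).

\bibitem{Hor} L. H\"ormander, \emph{An Introduction to Complex Analysis in Several Variables}, 3rd ed., North-Holland, 1990.

\bibitem{KT} A. N. Kolmogorov and V. M. Tikhomirov, \emph{$\eps$-entropy and $\eps$-capacity of sets in function spaces}, Uspekhi Mat. Nauk \textbf{14} (1959).

\bibitem{LK} J.-S. Li and N. Khaneja, \emph{Ensemble control of Bloch equations}, IEEE Trans. Automat. Control \textbf{54} (2009).

\bibitem{LYC} G. H. Low, T. J. Yoder, and I. L. Chuang, \emph{Methodology of resonant equiangular composite quantum gates}, Phys. Rev. X \textbf{6} (2016).

\bibitem{Moser} J. Moser, \emph{A rapidly convergent iteration method and non-linear partial differential equations. I}, Ann. Scuola Norm. Sup. Pisa \textbf{20} (1966).

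\bibitem{Raz} Yu. P. Razmyslov, \emph{On a problem of Kaplansky}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{37} (1973).

\bibitem{RCC} Z. M. Rossi, J. L. Ceroni, and I. L. Chuang, \emph{Modular quantum signal processing in many variables}, arXiv preprint, 2023.

\bibitem{RC} Z. M. Rossi and I. L. Chuang, \emph{Multivariable quantum signal processing (M-QSP): prophecies of the two-headed oracle}, Quantum \textbf{6} (2022).

\bibitem{Timan} A. F. Timan, \emph{Theory of Approximation of Functions of a Real Variable}, Pergamon, 1963.

\bibitem{ZL} W. Zhang and J.-S. Li, \emph{Ensemble control on Lie groups}, arXiv:2008.03243.

\end{thebibliography}

\appendix

\section{Proof of Lemma~\ref{lem:fourier}}

Put $\lambda:=C_0k/b^2$, with $C_0$ a large constant. For $\sigma\in R(a,\rho')$, Cauchy's formula gives
$$
z(\sigma)=\frac1{(2\pi\ii)^d}\oint\cdots\oint z(\zeta)\prod_{j=1}^d\frac{e^{-\lambda(\zeta_j-\sigma_j)^2}}{\zeta_j-\sigma_j}\,d\zeta .
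$$
Each $\zeta_j$ runs over the boundary of the rectangle with half-sides $a+b$ and $\rho$.

Every factor of the kernel has modulus at most $\Delta^{-1}e^{4\lambda\rho^2}$. On a vertical side, the bound improves by $e^{-\lambda b^2}$. We have $4d\rho^2\le b^2/4$ and $\Delta^{-1}\le e^k$. Hence, for $C_0$ large, the part of the integral in which some $\zeta_j$ is on a vertical side is at most $e^{-k}/2$.

On a horizontal side $\im\zeta_j=\pm\rho$, write $w=\zeta_j-\sigma_j$. Then
$$
\frac{e^{-\lambda w^2}}{w}=\mp\ii\int_0^\infty\!\!\int_\R e^{\ii(\pm s+t)w}\,d\gamma(t)\,ds,
$$
where $\gamma$ is the centered Gaussian measure of variance $2\lambda$. As a function of $\sigma_j$, this is $\int e^{\ii\xi\sigma_j}d\nu_{\zeta_j}(\xi)$, with $\xi=-(\pm s+t)$. Since $|e^{\ii(\pm s+t)\zeta_j}|\le e^{-\rho s+\rho|t|}$,
$$
\int e^{(\rho-\Delta/2)|\xi|}\,d|\nu_{\zeta_j}|\le\frac2\Delta\int e^{2\rho|t|}d\gamma(t)\le\frac4\Delta\,e^{4\lambda\rho^2}\le e^{Ck}.
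$$
Take the product of these measures and integrate against $z(\zeta)$. The remaining part of Cauchy's integral becomes $\int e^{\ii\xi\cdot\sigma}d\nu$, where $\int e^{(\rho-\Delta/2)|\xi|}d|\nu|\le e^{Ck}$. On $R(a,\rho')$, the frequencies $|\xi|>M$ contribute at most $e^{Ck-\Delta M/2}$. This is at most $e^{-k}/2$ when $M$ is a large multiple of $k/\Delta$. Discarding those frequencies proves the lemma. \qed

\section{Proof of Prop.~\ref{prop:short}}

The proof has three steps. In each, the neighborhood is shrunk in a way that does not depend on $z$, $k$ or $h$. A {\em bracket of depth $l$} is a map $\ad X_{i_1}\cdots\ad X_{i_l}X_i$.

\vspace{.1cm}
{\em Step 1: Approximation by brackets.}
By compactness, finitely many brackets $Y_j$ span $\g$ at every point of $\Sigma$. View them as the columns of a matrix $Y$. The right inverse $Y^\top(YY^\top)^{-1}$ writes $z=\sum_jf_jY_j$ on a fixed neighborhood, with $f_j$ holomorphic and $|f_j|\le C$.

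The chart $\phi$ embeds a real open set containing $\Sigma$ as an analytic submanifold of $\R^p$. The nearest-point projection onto it yields an analytic left inverse $\psi$ of $\phi$, which extends holomorphically near $\phi(\Sigma)$. Apply item~2 of Lemma~\ref{lem:classical} to $f_j\circ\psi$. This approximates each $f_j$ by a polynomial in $\phi$.

Multiplication by a component of $\phi$ is a fixed polynomial in the $\ad X_i$. Hence, for a constant $C_1\ge1$, the map $z$ is within $e^{-k}/3$ of a linear combination of brackets of depth at most $C_1k$, whose coefficients have $\ell^1$-norm at most $e^{C_1k}$.

\vspace{.1cm}
{\em Step 2: From brackets to short words.}
Let $B\ge1$ bound the norms of all $X_i$ and $\ad X_i$ on $\Omega$. Let $Y$ be a bracket of depth $l$, with $1\le l\le C_1k$; depth zero needs no approximation. Consider
$$
\Phi(t):=(e^{t\ad X_{i_1}}-\id)\cdots(e^{t\ad X_{i_l}}-\id)X_i=\sum_{s\ge l}\Phi_st^s .
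$$
Then $\Phi_l=Y$ and $\|\Phi_s\|_\Omega\le B(Bl)^s/s!$. For $0\le t\le h/l$, the map $\Phi(t)$ is a signed sum of $2^l$ maps $\Ad(U)X_i$, with $U$ a word of length at most $h$.

Put $K:=\lceil C_2k\rceil$, where $C_2\ge\max(C_1,2B)$. Let $a_p$ be the coefficient of $x^l$ in the $p$th Lagrange polynomial for the nodes $x_p=p/K$, $0\le p\le K$. Then
$$
\sum_pa_px_p^s=\delta_{sl}\quad(0\le s\le K),\qquad
\sum_p|a_p|\le\sum_p\frac{2^KK^K}{p!\,(K-p)!}\le(4e)^K .
$$
Consequently,
\begin{align*}
\Big\|Y-(l/h)^l\sum_pa_p\Phi(x_ph/l)\Big\|_\Omega
&\le B(4e)^K(l/h)^l\sum_{s>K}\frac{(Bh)^s}{s!}\\
&\le B(4e)^K(l/h)^l\Big(\frac{eBh}{K}\Big)^K
\le B\Big(\frac{4e^2BC_1}{C_2}\Big)^K .
\end{align*}
The last inequality uses $l^lh^{K-l}\le(C_1k)^K$. For $C_2$ large, the error is at most $e^{-(C_1+1)k}/3$. The coefficients of the maps $\Ad(U)X_i$ have $\ell^1$-norm at most $2^l(4e)^K(l/h)^l$.

Combining this with Step~1, the map $z$ is within $2e^{-k}/3$ of a sum $\sum_jc_j\Ad(U_j)X_{i_j}$ with $\sum_j|c_j|\le A:=(Ck/h)^{Ck}$.

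\vspace{.1cm}
{\em Step 3: Reducing the number of terms.}
By~\eqref{eq:growth}, every such sum with coefficient norm at most $A$ is bounded by $Ae^{Ck}$. By item~1 of Lemma~\ref{lem:classical}, for $n=\lceil Ck\log(Ck/h)\rceil$, it is within $e^{-k}/6$ of its image under $\mathcal T_n$ on a smaller neighborhood.

These images lie in a real vector space of dimension at most $Cn^d$. By Carath\'eodory's theorem, our sum has the same image as a sum of at most $Cn^d+1$ of the same maps, with coefficient norm at most $A$. The two sums differ by at most $e^{-k}/3$, and the new one has the required properties. If $z$ is real, take the real parts of the coefficients. \qed

\section{Proof of Prop.~\ref{prop:trig}}

Consider a uniformly bounded family of continuous maps $z:\Sigma\to\g$, where the family may depend on $n$. We say that it has {\em exponent} $\alpha\ge0$ if the following holds for all $A,\eta>0$: for $|t|\le1$, the map $e^{tz}$ is within $n^{-A}$ of a word of length $O(n^{\alpha+\eta})$, uniformly in $z$ and $t$. A family of real functions $F$ has exponent $\alpha$ if the maps $FX$, for $\|X\|\le1$, do. By Theorem~\ref{thm:uniform}, real holomorphic maps that are uniformly bounded on a fixed neighborhood have exponent~$0$.

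\vspace{.1cm}
{\em Step 1: Sums, brackets, and products.}
If $y$ and $z$ have exponent $\alpha$, then so do $y+z$ and $[y,z]$. To see this, we use product formulas of arbitrary order, as in~\cite{CW}. Fix $p$. The two coordinate subgroups generate the free nilpotent Lie group of step $p$ on two generators. Hence a fixed product of exponentials of real multiples of $ty$ and $tz$ equals $e^{t(y+z)}+O(t^{p+1})$. Another such product equals $e^{t^2[y,z]}+O(t^{p+1})$.

Take $j$th powers, with $t=1/j$ and $t=1/\sqrt j$ respectively. For $j=\lceil n^\eta\rceil$ and $p$ large, the error is $o(n^{-A})$. There are $O(n^\eta)$ factors, and each can be approximated to any inverse power of $n$. This proves the claim.

Since $\g=[\g,\g]$, it also follows that the product of two real functions of exponent $\alpha$ has exponent $\alpha$.

\vspace{.1cm}
{\em Step 2: Plane waves.}
Let $\vartheta=\xi\cdot\sigma+\vartheta_0$, with $|\xi|=O(n^\alpha)$ and $|\vartheta_0|\le\pi$. We show that $\cos\vartheta$ has exponent $\alpha$. Choose $H,Y,Y'\in\g$ with $Y\ne0$ and $\Ad(e^{tH})Y=Y\cos t+Y'\sin t$.

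The map $e^{\vartheta H}$ is a product of $O(n^\alpha)$ exponentials from a bounded holomorphic family. By conjugation, $\Ad(e^{\pm\vartheta H})Y$ has exponent $\alpha$. By Step~1, so does their average $Y\cos\vartheta$. The $G$-conjugates of $Y$ span $\g$, so conjugation by constants and Step~1 give the claim.

\vspace{.1cm}
{\em Step 3: Induction on the degree.}
Fix an integer $\ell\ge1$. Let $\mathcal F_j$ be the family of real trigonometric polynomials that are bounded by~$1$ and have degree at most $n^{j/\ell}$ in each variable. We show that $\mathcal F_j$ has exponent $(dj+1)/\ell$ for $0\le j\le\ell$. The family $\mathcal F_0$ is bounded on any neighborhood, so it has exponent~$0$.

Let $j\ge1$ and $F\in\mathcal F_j$. Split its frequencies into $O(n^{d/\ell})$ boxes with integer centers $\xi_B$ and half-sides at most $n^{(j-1)/\ell}$. Then $F=\sum_B\re(e^{\ii\xi_B\cdot\sigma}F_B)$, where $F_B$ has degree at most $n^{(j-1)/\ell}$. The $L^1$-bound on the Dirichlet kernel gives $|F_B|=O(\log^d(2n))$.

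Thus $F$ is a sum of $O(n^{d/\ell}\log^d(2n))$ products, each of a member of $\mathcal F_{j-1}$ and a plane wave of exponent $j/\ell$. Since $j\le d(j-1)+1$, Step~1 shows that each product has exponent $(d(j-1)+1)/\ell$. The exponentials of these summands, multiplied by a fixed $X$, commute. Their product is therefore exactly $e^{FX}$, and $\mathcal F_j$ has exponent $(dj+1)/\ell$.

For $j=\ell$, the exponent is $d+1/\ell$. As $\ell$ is arbitrary, the proposition follows. \qed

\end{document}
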